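\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[inline]{enumitem}
\setlist[enumerate]{nosep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\fall}{fall}
\newcommand{\ins}[1]{\lVert #1\rVert}

\title{Drawing Planar Graphs on a Smaller Square Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1990, Schnyder proved that every planar graph with $n$ vertices has a
crossing-free straight-line drawing on the $(n-2)\times(n-2)$ grid. Later
general bounds reduce one dimension of the grid by a constant factor, but
only by increasing the other. We show that both dimensions can be reduced
at once: there is an absolute constant $\varepsilon>0$ such that every
sufficiently large planar graph has a drawing on the
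$(1-\varepsilon)n\times(1-\varepsilon)n$ grid. Our construction chooses
the outer face. Next to this face, it draws a part of the graph of linear
size in a long and thin triangle, where a vertex costs less than one row
and less than one column.
\end{abstract}

\section{Introduction}

A \emph{drawing} of a planar graph, in this paper, maps the vertices to
integer points and the edges to straight-line segments without crossings.
How small a grid suffices for all planar graphs with $n$ vertices is one of
the oldest questions in graph drawing. The order of magnitude has been
known since 1990, but the constant factors are open; see the survey by
Di~Battista and Frati~\cite{survey}.

We study square grids. The \emph{side} of a drawing is the larger of its
width and its height. Schnyder~\cite{schnyder} achieved side $n-2$. To our
knowledge, it has remained open whether side $cn$ always suffices for some
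constant $c<1$, and even whether width plus height can be bounded by $cn$
for some $c<2$.

\begin{table}[t]
\centering
\caption{Grid sizes that suffice for straight-line drawings with $n$
vertices, up to additive constants.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
\textbf{Class} & \textbf{Grid} & \textbf{Side} & \textbf{Ref.}\\
\midrule
planar & $2n\times n$ & $2n$ & \cite{fpp}\\
planar & $n\times n$ & $n$ & \cite{schnyder,ck}\\
planar & $2n/3\times 8n/3$ & $8n/3$ & \cite{cn}\\
planar & $4n/3\times 2n/3$ & $4n/3$ & \cite{brandenburg}\\
4-connected, outer face of size $\ge4$ & $n/2\times n/2$ & $n/2$ & \cite{mnn}\\
planar & $\boldsymbol{(1-\varepsilon)n\times(1-\varepsilon)n}$
 & $\boldsymbol{(1-\varepsilon)n}$ & \textbf{Thm.~\ref{thm:main}}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Table~\ref{tab:results} lists the known upper bounds. De~Fraysseix, Pach,
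and Pollack~\cite{fpp} introduced canonical orders and the shift method,
and Chrobak and Kant~\cite{ck} matched Schnyder's bound with this method.
Chrobak and Nakano~\cite{cn} reduced the width to $2n/3$, which is optimal
for a prescribed outer face. Brandenburg~\cite{brandenburg} gave the best
bound on the area, $8n^2/9+O(n)$. Both use a grid with one side much longer
than $n$. Zhang and He~\cite{zh} and Bonichon et al.~\cite{bfm} shorten
both sides by the number of cyclic faces in a suitable Schnyder realizer,
but this number can be zero. Nested triangles need side $2n/3-O(1)$ if the
outer face is prescribed and side $n/3-O(1)$ otherwise~\cite{dlt,fpp}.
Durocher and Mondal~\cite{dm} obtained polyline drawings of small height by
cutting the graph along a separator.

\paragraph{Contributions.}
We prove that every planar graph with $n\ge n_0$ vertices has a drawing of
side at most $(1-\varepsilon)n$, where $n_0$ and $\varepsilon>0$ are
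absolute constants (Theorem~\ref{thm:main}). This answers both questions
above. The constant $\varepsilon$ is very small, so we do not improve
Brandenburg's bound on the area. We also use the freedom to choose the
outer face.

In Section~\ref{sec:frames}, we show that a triangulation with $m$ inner
vertices can be drawn with only $0.9m$ rows in such a way that its outer
vertices can later be expanded into paths. This is a weaker but more robust
relative of the narrow drawings of Chrobak and Nakano. Its analysis
averages over the three trees of a Schnyder realizer, an idea that goes
back to Bonichon et al.~\cite{blm}. In Section~\ref{sec:pockets}, we draw
the pieces that are enclosed when a path is contracted, at a cost of almost
one grid step per vertex. Here we follow heavy paths in the sense of
Sleator and Tarjan~\cite{st}. Section~\ref{sec:configs} combines these
tools for three configurations, and Section~\ref{sec:main} shows that every
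large triangulation contains one of them.

\paragraph{Preliminaries.}
A \emph{triangulation} $G$ is a simple maximal planar graph, embedded on
the sphere. We write $N(U)$ for the set of neighbors of a vertex set $U$
outside $U$, and $N[U]=N(U)\cup U$. A \emph{disc} is a cycle together with
one of its two sides; the vertices in that side are its \emph{inner}
vertices. A \emph{block} is a maximal connected subgraph without a cut
vertex. We use three standard consequences of planarity.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} If a disc has inner vertices and contains no chord of its
boundary, then its inner vertices induce a connected graph, and every
boundary vertex has a neighbor among them.
\item\label{p2} If $U$ is connected and $S$ is a component of $G-N[U]$,
then $N(S)$ is an induced cycle with $S$ on one side and $U$ on the other.
\item\label{p3} Let $U$ be connected, and let $B\notin U$ have either one
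neighbor in $U$, or two neighbors that form a face with $B$. Let $S$ be the
component of $B$ in $G-(N[U]\setminus\{B\})$. Then $N(S)\setminus U$ is an
induced path. Its ends lie on the two faces that have exactly one edge
between $B$ and $U$.
\end{enumerate}
To see \ref{p2} and \ref{p3}, note that every vertex of $N(S)\setminus U$
is adjacent to both connected sets $S$ and $U$. This orders these vertices
cyclically, and two of them are adjacent exactly if they are consecutive
and not separated by an edge between $S$ and $U$.

Given positions for the vertices, a face is \emph{proper} if it is a
nondegenerate triangle with the orientation prescribed by the embedding.
It is well known that the positions form a drawing if all faces but the
outer one are proper. We reflect the embedding whenever convenient, and we
use affine maps that preserve $\mathbb Z^2$. Such a map turns any grid line
into the $x$-axis. We measure the length of an edge on this line, called
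its \emph{gap}, and the \emph{distance} of a point from this line after
applying such a map.

A \emph{half} is a disc whose boundary consists of a path
$p_0,\dots,p_\ell$ with $\ell\ge1$, the \emph{base}, and one more vertex,
the \emph{apex}, such that the base has no chord in the disc. A disc
bounded by a triangle is a half with $\ell=1$. A half has a \emph{canonical
order}~\cite{fpp}: starting with the base as the \emph{contour}, we can
insert the other vertices one by one, the apex last, such that the earlier
neighbors of each new vertex $v$ form a subpath $z_0,\dots,z_{j+1}$ of the
contour, with $j\ge0$. The vertex $v$ \emph{covers} $z_1,\dots,z_j$ and
replaces them on the contour. (Such an order is found backwards, by
repeatedly removing a contour vertex that is neither on the base nor
incident to a chord of the contour.)

For $\ell=1$, a \emph{Schnyder realizer}~\cite{schnyder} partitions the
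inner edges into three trees, directed towards the three outer vertices.
Given a realizer and any choice of the apex, there is a canonical order in
which the parents of an inner vertex $v$ in the trees of $p_0$, of $p_1$,
and of the apex are $z_0$, $z_{j+1}$, and the vertex that covers $v$,
respectively~\cite{fo}.

Let $P$ be a path on the boundary of a disc that has no chord in the disc.
A \emph{pocket} of $P$ is a half contained in the disc whose base is a
subpath of $P$, and whose apex lies outside $P$ and is adjacent only to the
ends of that subpath. Any two pockets are nested or have disjoint
interiors, and every edge of $P$ lies in exactly one maximal pocket. To
\emph{contract} $P$, we delete the interiors of its maximal pockets,
identify the vertices of $P$, and merge the two remaining edges of each
maximal pocket. This creates no parallel edges, and it preserves all faces
outside the pockets.

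\section{Drawing halves in a frame}\label{sec:frames}

Let $s$ and $g$ be positive integers, and let $\varphi=x+sy$. The
\emph{$(s,g)$-frame} is the triangle $\{x\ge0,\ y\ge0,\ \varphi\le g\}$.
Its left, right, and top \emph{cones} are
\[
\{x\le0,\ y\le0\},\qquad \{y\le0,\ \varphi\ge g\},\qquad
\{x\le0,\ \varphi\ge g\}.
\]
Three points taken from these cones always form a counterclockwise
triangle. A placement of a half \emph{fits} the frame if the inner vertices
lie in the frame, and all faces of the half are proper whenever $p_0$,
$p_\ell$, and the apex are put at arbitrary points of the left, right, and
top cone, respectively. In particular, different faces may use different
points of a cone. This will allow us to undo contractions.

\paragraph{The algorithm.}
We use a variant of the shift method~\cite{fpp,ck}. We put the base on the
$x$-axis from left to right, starting at the origin, and insert the other
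vertices in canonical order. We maintain that, along the contour, $x$
increases strictly and $\varphi$ increases weakly.

To insert $v$, we set $x(v)=x(z_0)+1$. We let $y(v)$ be the smallest
integer such that $y(v)\ge\max\{y(z_0),y(z_{j+1})\}$ and
$\varphi(v)>\varphi(z_j)$, and such that $z_0,v,z_1$ do not lie in one row
if $j=0$. We then shift $z_{j+1}$ and all later contour vertices to the
right, so that $x(z_{j+1})>x(v)$ and $\varphi(z_{j+1})\ge\varphi(v)$. A
covered vertex always moves together with the vertex that covered it. The
smallest sufficient shift is the \emph{cost} of $v$.

\begin{lemma}\label{lem:shift}
If $p_\ell$ ends up at $(g_0,0)$, then the placement fits the $(s,g)$-frame
for every $g\ge g_0$. This also holds if we shift further than necessary.
\end{lemma}
\begin{proof}
With $v$ as the origin, the vertex $z_0$ lies in the sector
$\{x<0,\ y\le0\}$, the vertices $z_1,\dots,z_j$ lie in
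$\{x\ge0,\ \varphi<0\}$ in counterclockwise order, and $z_{j+1}$ lies in
$\{\varphi\ge0,\ y\le0\}$. These sectors follow each other in the closed
lower halfplane, and we excluded that $z_0,v,z_1$ lie in one row. Thus the
faces created by $v$ are proper. Relative to $v$, later shifts move $z_0$
only to the left, move $z_{j+1}$ only to the right, and fix
$z_1,\dots,z_j$. So all these vertices stay in their sectors.

It follows that, in the end, every vertex off the base satisfies $x\ge1$,
$y\ge1$, and $\varphi\le g_0$. Hence $p_0$ and $p_\ell$ also stay in the
required sectors if we move them into their cones.

Finally, let $v$ be the apex and move it into the top cone. The claim is
trivial if $j=0$. Otherwise, each edge $z_iz_{i+1}$ has $x$ strictly and
$\varphi$ weakly increasing, and it has a covered endpoint $z$. We have
$x(v)<x(z)$ and $\varphi(v)>\varphi(z)$, so $v$ lies strictly above the
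line through this edge.
\end{proof}

\paragraph{Analysis.}
Call $v$ \emph{level} if $y(v)$ equals $y(z_0)$ or $y(z_{j+1})$. A level
vertex has cost at most $1$. If $v$ is not level and $j\ge1$, then
$\varphi(v)\le\varphi(z_j)+s$ by the minimality of $y(v)$. If $v$ is not
level and $j=0$, then $z_0z_1$ is horizontal and
$\varphi(v)\le\varphi(z_1)+s$. Hence every vertex has cost at most $s$.

\begin{lemma}\label{lem:plain}
For every half with $m$ inner vertices and $\ell$ base edges, there are
integers $\delta(f)\ge1$ for the base edges $f$, with sum $m+\ell+1$, such
that the following holds. If the base is placed on the $x$-axis from
$(0,0)$ to $(g,0)$ with gaps at least $\delta(f)$, then the placement can
be completed so that it fits the $(1,g)$-frame.
\end{lemma}
\begin{proof}
Take $s=1$ and always shift by exactly $1$. Each of the $m+1$ shifts
lengthens one base edge, and this edge depends only on the canonical order.
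Let $\delta(f)-1$ count the shifts that lengthen $f$. Run the algorithm
with the prescribed gaps reduced by these amounts.
\end{proof}

\begin{lemma}\label{lem:flat}
Consider a disc bounded by a triangle with $m\ge2000$ inner vertices. Let
$s\ge100$ and $h=\lceil0.9m\rceil$. Among any two of the outer vertices,
one can serve as the apex of a placement that fits the $(s,sh)$-frame. The
other two outer vertices can be assigned to the left and right cone in
either order.
\end{lemma}
\begin{proof}
Fix a Schnyder realizer. For an outer vertex $a$, let $f(a)$ be the number
of faces in which some vertex has two outgoing edges, neither of them in
the tree of $a$. No face has two vertices with two outgoing edges each, and
there are $2m+1$ faces. So we can choose $p_0$ such that
$f(p_0)\le(2m+1)/3$. Let the apex be either of the other two outer
vertices, and run the algorithm with initial gap $1$.

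Call $v$ \emph{expensive} if its cost exceeds $1$, and let $E$ be the
number of expensive vertices. An expensive vertex is not level. Consider
its edge $z_jz_{j+1}$. This edge does not rise, since otherwise $j\ge1$ and
$\varphi(v)\le\varphi(z_j)+s\le\varphi(z_{j+1})$, which gives cost $0$.
Suppose that it is horizontal. Then it is the base edge or it was created
by a level vertex, so this happens at most $1+2(m+1-E)$ times. Suppose that
it falls. Then $j\ge1$, and $z_j$ was inserted after $z_{j+1}$. So
$z_{j+1}$ and $v$ are parents of $z_j$, and the face $z_jz_{j+1}v$ is
counted by $f(p_0)$. Altogether, $3E\le 2m+3+f(p_0)$, that is,
$E\le(8m+10)/9$. We obtain $g_0\le m+2+sE\le sh$ and apply
Lemma~\ref{lem:shift}.

The map $(x,y)\mapsto(sh-x-sy,y)$ preserves the frame and the top cone and
exchanges the other two cones. This proves the last claim.
\end{proof}

\section{Drawing halves with a prescribed apex}\label{sec:pockets}

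In a frame, the apex has to lie in a cone and longer gaps make the frame
higher. We now remove both restrictions, at the price of a more distant
apex.

\begin{lemma}\label{lem:pocket}
Let $c\ge1$ be an integer. For every half with $m$ inner vertices, there
are integers $\delta(f)\ge1$ for the base edges $f$, with
$\sum_f(\delta(f)-1)\le(1+1/c)\,m$, such that the following holds. If the
base is placed on a grid line with gaps at least $\delta(f)$, and the apex
on any grid point at distance more than $(c+1)m$ from this line, then the
placement can be completed to a drawing of the half.
\end{lemma}

We call the numbers $\delta(f)$ \emph{demands}. If two halves share a base
edge with demands $\delta$ and $\delta'$, then the gap $\delta+\delta'-1$
serves both.

\begin{proof}
We cut the half along the edges between the apex $u$ and the base. So we
may assume that the half is a pocket of its base. We prove a stronger claim
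by induction. There are a base edge $e$ and an integer $0\le w\le m$ such
that distance more than $(c+1)w$ suffices, with demands satisfying
\[
\delta(e)=\lfloor(1+1/c)\,w\rfloor+1,\qquad
\sum_{f\ne e}(\delta(f)-1)\le(1+1/c)(m-w).
\]
For $m=0$ the half is a face, and we take $w=0$.

Otherwise, consider the maximal pockets other than the half itself. Their
bases partition the base. Apply induction to each of them, and let $\Pi$ be
one whose parameter $w'$ is largest. Let $e$ be its distinguished edge, and
let $p$ and $q$ be the ends of its base. Let $m'\ge1$ count the inner
vertices of the half that are not inner vertices of these pockets, and set
$w=w'+m'$. We inherit all demands except $\delta(e)$, which we raise as
stated. The bound on their sum follows.

Replace $\Pi$ by a single face with base $pq$, and contract the two
remaining subpaths of the base into $p$ and $q$. This yields a disc with
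boundary $pqu$ and $m'$ inner vertices. Let the base lie on the $x$-axis
with $u$ above it. We will place the $m'$ vertices at heights greater than
$(c+1)w'$, such that all faces are proper even if $p$ moves to the left or
$q$ moves to the right. Then the contractions can be undone, and the
pockets can be drawn by induction.

\emph{Rows.} We follow a canonical order. The first vertex gets height
$(c+1)w'+1$. A later vertex $v$ with $j=0$ lies one row above the higher of
$z_0$ and $z_1$. For $j\ge1$, we set
\[
y(v)=y(z_{j+1})+\fall(z_0,\dots,z_{j+1})+cj,
\]
where $\fall$ denotes the total descent along a path. The total descent of
the contour grows by $1$ in the first case and by $cj$ in the second. Each
inner vertex is covered once, so $u$ receives a height $y_0\le(c+1)w$.

\emph{Columns.} Let $\xi=x-x(p)-\theta y$, where the real number $\theta$
is chosen such that the prescribed apex has $\xi=0$. In each row, the grid
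points have spacing $1$ in $\xi$. For now, we put $u$ at the point with
$\xi=0$ and $y=y_0$, which need not be a grid point. We remove the vertices
in reverse order and maintain that every contour edge $ab$, read from left
to right, satisfies
\begin{equation}\label{eq:slack}
\xi(b)-\xi(a)>\fall(a,b)/c .
\end{equation}
Initially, this holds for $uq$ since $\xi(q)\ge\delta(e)>y_0/c$. For the
edge $pu$ we have equality, which suffices for the first step.

Removing a vertex with $j=0$ preserves~\eqref{eq:slack}. When we remove a
vertex $v$ with $j\ge1$, we put $z_1$ on the first grid point of its row
with $\xi>\xi(v)+\fall(z_0,z_1)/c$. For $i=2,\dots,j$, we put $z_i$ on the
first grid point of its row that satisfies~\eqref{eq:slack} for
$z_{i-1}z_i$. Each rounding adds at most $1$. Hence
\begin{align*}
\xi(z_j)&\le\xi(v)+j+\frac{\fall(z_0,\dots,z_j)}{c}
=\xi(v)+\frac{y(v)-y(z_{j+1})-\fall(z_j,z_{j+1})}{c}\\
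&<\xi(z_{j+1})-\frac{\fall(z_j,z_{j+1})}{c},
\end{align*}
and~\eqref{eq:slack} is restored. For $\psi=\xi+y/c$, the first line also
gives $\psi(z_j)\le\psi(v)$, and by~\eqref{eq:slack} both $\xi$ and $\psi$
increase along the contour. So, with $v$ as the origin, $z_0$ lies in
$\{\xi\le0,\ y<0\}$, the vertices $z_1,\dots,z_j$ lie in
$\{\xi>0,\ \psi\le0\}$ in counterclockwise order, and $z_{j+1}$ lies in
$\{\psi>0,\ y<0\}$. Thus all faces are proper, also if $p$ and $q$ move
outward. Finally, we move $u$ up along $\xi=0$ to its prescribed position.
Its faces stay proper, because $\xi$ increases along their opposite edges.
\end{proof}

\section{Three configurations that save rows and columns}
\label{sec:configs}

In this section, $G$ is a triangulation with $n$ vertices. In each
configuration, we draw most of $G$ with Lemma~\ref{lem:plain} at a cost of
one row and one column per vertex. We draw a small part with
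Lemma~\ref{lem:flat} at a lower cost. Lemma~\ref{lem:pocket} takes care of
the rest.

\paragraph{Nested triangles.}
The first configuration is a disc bounded by a triangle in which a second
triangle encloses a constant fraction of the vertices.

\begin{lemma}\label{lem:triangle}
For every $\rho\in(0,1)$, there is an $\eta_\rho>0$ such that the following
holds. Let the triangle $DAB$ bound a disc with $k$ inner vertices, where
$1/\eta_\rho\le k\le\eta_\rho n$. Let $X$ be a disc contained in it that is
bounded by a triangle, does not contain the edge $AB$, and has at least
$\rho k$ inner vertices. Then $G$ has a drawing of side at most
$n-\rho k/30$.

Moreover, suppose that $X$ contains the edge $DA$, and let
$d=\lceil\rho k/100\rceil$. Then $A$ lies on the $x$-axis, $B$ and all
vertices outside the disc $DAB$ have $y\ge d$, and all vertices of $X$
except $A$ have $y\le-d$. The faces outside the disc $DAB$ and the faces of
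$X$ stay proper if $A$ moves to the left by at most $d$.
\end{lemma}
\begin{proof}
Let $ABw$ be the face at $AB$ in the disc; it will be the outer face. By
\ref{p1}, there is a shortest path $D=p_0,\dots,p_\ell=w$ through inner
vertices of the disc. It avoids the inner vertices of $X$, because its ends
do and $X$ is bounded by a triangle. The path cuts the rest of the disc
into halves $H_A$ and $H_B$ with apexes $A$ and $B$. By symmetry, $X$ lies
in $H_A$; this is automatic if $X$ contains $DA$.

If $X$ has an edge on the path, let $e$ be this edge. Otherwise, let $e$ be
a base edge of the smallest pocket of $H_A$ that contains $X$. A pocket
that contains a face of $X$ either has its apex inside $X$, and then its
base is $e$, or it contains all of $X$. In both cases its base contains
$e$. Write $e=p_ip_{i+1}$, and contract $p_0,\dots,p_i$ into $p^*$ and
$p_{i+1},\dots,p_\ell$ into $q^*$ within $H_A$. All faces of $X$ survive.
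So we obtain a disc $H^*$ with boundary $p^*q^*A$ and $b\ge\rho k$ inner
vertices. Set
\[
h=\lceil0.9b\rceil,\quad c=\lceil100/\rho\rceil,\quad
s=\lceil100(c+2)/\rho\rceil,\quad M=(c+1)k+1,\quad N=n-k-1+2d.
\]
Note that $sd\ge M$. We choose $\eta_\rho$ such that $k$ and $N/k$ are
large compared to $s$.

We draw the other side of the triangle $DAB$ by Lemma~\ref{lem:plain}, with
base $DA$ and $g=n-k-1$, and translate it upward by $d$. We put $B$ at
$(0,N)$, $A$ at $(N,0)$, and each $p_j$ at $(-t_j,-t_j)$, where
$d\le t_0<\dots<t_\ell$. Then $D$, $A$, and $B$ lie in the translated
cones, also if $A$ moves to $(N-\lambda,0)$ with $0\le\lambda\le d$.

We choose the gaps of the path to meet the demands, with parameter $c$, of
$H_B$ and of the maximal pockets deleted from $H_A$. Their sum is at most
$\ell+(1+1/c)(k-\ell-b)\le k-b+k/c$. Below, we choose $t_0$ and lengthen
$e$, which adds at most $h+3d$ in total. In particular, $t_\ell\le3k$.

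To place $H^*$, we use the coordinates $t=-y$ and $z=x-y$. The path lies on
$z=0$, and the moved vertex $A$ has $t=0$ and $z=N-\lambda$. By
Lemma~\ref{lem:flat}, one of the following two cases applies. In both, we
specify coordinates $(x',y')$ for the $(s,sh)$-frame.

\emph{Case 1: $q^*$ can serve as the apex.} Set $t_0=d$, lengthen $e$ by
$h+d$, and let $(x',y')=(z-M,\ t-t_i)$. The vertices $p_0,\dots,p_i$ lie in
the left cone. The vertices $p_{i+1},\dots,p_\ell$ lie in the top cone,
because $-M+s(h+d)\ge sh$. The vertex $A$ lies in the right cone, because
$N-d-M-st_i\ge sh$.

\emph{Case 2: $A$ can serve as the apex.} Set $t_0=h+2d$, lengthen $e$ by
$d$, and let
\[
J=\lfloor N/t_i\rfloor,\qquad (x',y')=(z-N+Jt,\ h+d-t).
\]
Then $A$ is at $(-\lambda,h+d)$, which lies in the top cone. The vertices
$p_0,\dots,p_i$ lie in the left cone, because $Jt_i\le N$. Since $N/k$ is
large, we have $Jd\ge(s+1)(t_i+d)$, and thus $(J-s)(t_i+d)\ge N$. This puts
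$p_{i+1},\dots,p_\ell$ into the right cone. Every point of the frame has
$d\le t\le h+d$, and hence $z\ge N-Jt\ge Nd/t_i\ge M$.

In both cases, the inner vertices of $H^*$ have $t\ge d$ and $z\ge M$. The
vertices $A$ and $B$ have distance $N\ge M$ from the path. So
Lemma~\ref{lem:pocket} draws $H_B$ and the deleted pockets, and all faces
but $ABw$ are proper. The additional claims have been established along the
way. The side of the drawing is
\[
N+t_\ell\le n-(b-h)+5d+k/c\le n-0.04\rho k+O(1)\le n-\rho k/30.\qedhere
\]
\end{proof}

\paragraph{Kites.}
A \emph{kite} consists of an induced path $D,a_1,\dots,a_j$ and two further
common neighbors $B$ and $E$ of $D$ and $a_j$. It divides $G$ into a half
$S$ with apex $B$, a half $X$ with apex $E$, and a disc bounded by the
4-cycle $DEa_jB$. The \emph{size} of the kite is the number of vertices
outside $S$. Its \emph{waste} is the number of vertices that belong to the
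path $a_1,\dots,a_j$, are inner vertices of a pocket of this path in $S$ or
$X$, or are inner vertices of the third disc.

\begin{lemma}\label{lem:kite}
If $\eta>0$ is small enough and $G$ has a kite of size $k$ and waste at
most $k/1000$, where $1/\eta\le k\le\eta n$, then $G$ has a drawing of side
at most $n-k/100$.
\end{lemma}
\begin{proof}
Contract $a_1,\dots,a_j$ into a vertex $A$, both in $S$ and in $X$. We
obtain a triangulation to which Lemma~\ref{lem:triangle} applies with
$\rho=1/2$, the triangle $DAB$, and the disc $DAE$. It yields a drawing of
side at most $n-0.999k/60$, with $d>k/250$. Put $a_j$ at the position of
$A$, and put $a_{j-1},\dots,a_1$ to its left, with gaps that meet the
demands of the deleted pockets for $c=1$. The gaps sum to at most
$k/500<d$, so the surviving faces of $S$ and $X$ stay proper. The faces of
the third disc do not move. The apexes of the pockets lie on the correct
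sides of the $x$-axis at distance at least $d$, and
Lemma~\ref{lem:pocket} completes the drawing.
\end{proof}

\paragraph{Splits.}
A \emph{split} consists of a triangle $ABC$, an induced path
$P=p_0,\dots,p_\ell$ disjoint from it, where $\ell\ge0$, and edges $p_0B$,
$p_0C$, and $p_\ell A$. It divides $G$ into four discs: two are bounded by
the triangles $ABC$ and $BCp_0$, a disc $S$ is bounded by $B,P,A$, and a
disc $T$ is bounded by $C,P,A$. We require that $S$ is a half with apex
$B$. The split has \emph{parameters} $(b,K,\mu)$ if
\begin{enumerate}[label=(\roman*)]
\item the first two discs and each pocket of $P$ in $T$ have at most $\mu$
inner vertices,
\item the maximal pockets of $P$ in $T$ have at most $K$ inner vertices in
total, and
\item $T$ has exactly $b$ other inner vertices.
\end{enumerate}

\begin{lemma}\label{lem:split}
If $\eta>0$ is small enough and $G$ has a split with parameters
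$(b,K,\mu)$, where $b\le\eta n$, $1\le\mu\le\eta b$, and
$K\mu\le\eta b^2$, then $G$ has a drawing of side at most $n-b/20$.
\end{lemma}
\begin{proof}
Set $h=\lceil0.9b\rceil$, $d=\lceil b/100\rceil$,
$c=\lfloor d/(2\mu)\rfloor$, and $g=n-b+d$. Then $(c+1)\mu<d$ and
$K/c\le d$. We place the base $P,A$ of $S$ from $(0,0)$ to $(g,0)$, with
gaps that meet both the demands of Lemma~\ref{lem:plain} for $S$ and the
demands, with parameter $c$, of the maximal pockets of $P$ in $T$. This is
possible, since together they require at most $n-b+K/c$ steps. We draw $S$
by Lemma~\ref{lem:plain} and put $B$ at $(-d,g+d)$.

Contract $P$ within $T$ into a vertex $p^*$. This yields a disc with
boundary $p^*AC$ and $b$ inner vertices. By Lemma~\ref{lem:flat} with
$s=100$, one of $A$ and $C$ can serve as its apex. We put this vertex into
the row $y=-d-h$ and the other one into the row $y=-d$, with $x(C)=-d$ and
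$x(A)=g+d+h$. Then $A$ still lies in the right cone of the frame of $S$.

Let $W=g+2d+h$, let $\xi\in[0,W]$ be the horizontal distance from the
chosen apex, and let $\zeta=-d-y$. For the $(s,sh)$-frame, we use the
coordinates
\[
(x',y')=(\xi+J(\zeta-h),\ \zeta),\qquad\text{where }
J=\lceil W/(h+d)\rceil.
\]
The apex is at $(0,h)$, in the top cone. All vertices of $P$ have $y'<0$
and $x'\le W-J(h+d)\le0$, so they lie in the left cone. The third outer
vertex is at $(W-Jh,0)$. It lies in the right cone, because
\[
W-Jh\ge \frac{Wd}{h+d}-h\ge \frac{W}{100}-h\ge sh
\]
for small $\eta$. Hence all faces of $T$ outside the pockets are proper.
The apexes of the pockets have $y\le-d$, so Lemma~\ref{lem:pocket} draws
the pockets. With $c=1$, the lemma also draws the disc $BCp_0$, which is a
half whose base $BC$ is vertical and whose apex is at distance $d>2\mu$.

If $ABC$ is a face, it is the outer face. Otherwise, let $BCw$ be the face
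at $BC$ in the disc $ABC$. A shortest path from $A$ to $w$ through inner
vertices cuts the rest of this disc into two halves with apexes $B$ and
$C$. We place the path on the ray from $A$ in direction $(2,-1)$. The
vertices $B$ and $C$ lie on opposite sides of its line, at distance at
least $g/2$. By Lemma~\ref{lem:pocket} with $c=1$, at most $2\mu$ steps
suffice to draw both halves, and $BCw$ is the outer face. The side of the
drawing is at most $g+2d+h+4\mu\le n-b/20$.
\end{proof}

\section{Planar graphs on a smaller square grid}\label{sec:main}

Let $G$ be a triangulation with $n$ vertices that has a vertex $v_\infty$
of degree~3. The \emph{inside} of a cycle $Z$ that avoids $v_\infty$ is the
side that does not contain $v_\infty$. The \emph{disc of $Z$} is the disc
on this side, and $\ins Z$ is its number of inner vertices.

We fix $\eta\le10^{-4}$ small enough for Lemmas~\ref{lem:kite}
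and~\ref{lem:split}, and set $\rho=\eta^{40}$ and
$\tau=\rho\cdot\min\{\eta_\rho,1/2\}$. We assume that $n$ is large. Among
all triangles $\Delta$ with $\ins\Delta\ge\tau n$, we choose one that
minimizes $k=\ins\Delta$; the neighbors of $v_\infty$ form a candidate.
Throughout this section, \emph{we assume that $G$ has no drawing of side at
most $n-\rho k/30$}, and we derive a contradiction.

First, every other triangle in the disc of $\Delta$ is \emph{small}, that
is, it has fewer than $\rho k$ vertices inside. Otherwise, the minimality
of $k$ gives $\rho k<\tau n$, so $k\le\eta_\rho n$. The two triangles share
at most one edge, and Lemma~\ref{lem:triangle} applies. In particular,
every triangle with a vertex inside $\Delta$ is small.

\begin{lemma}\label{lem:block}
Let $Q$ be an induced cycle of length at most $4$ in the disc of $\Delta$,
with $m=\ins Q\ge\eta^{15}k$. Then the graph induced by the inside of $Q$
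has a block with at least $\eta^2m$ vertices.
\end{lemma}
\begin{proof}
Delete the insides of all other triangles in the disc of $Q$ that share an
edge with $Q$. The triangles at one edge are nested, so we lose at most
$4\rho k$ vertices. Let $Y'$ be the set of remaining vertices inside $Q$.
It is connected by \ref{p1}. A cut vertex of $G[Y']$ has two neighbors on
$Q$ such that the resulting path has vertices of $Y'$ on both sides. These
neighbors are not adjacent, by our deletions. So either $G[Y']$ is a block
and we are done, or $Q=apbq$ is a 4-cycle and, by planarity, all cut
vertices are adjacent to the same opposite pair, say $a$ and $b$.

Let $u_1,\dots,u_j$ be the common neighbors of $a$ and $b$ in $Y'$, in the
order from $p$ to $q$. They divide the disc of $Q$ into \emph{lunes}, and
the vertices of $Y'$ in one lune lie in one block. Suppose that all blocks
have fewer than $\eta^2m$ vertices. Then each lune of $G$ has fewer than
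$\eta^2m+4\rho k$ inner vertices. So there is an $i\ge2$ for which the
4-cycle $apbu_i$ has between $\eta m/2$ and $\eta m$ vertices inside. The
path $a,u_i,b$ forms a kite of this size with $B=p$ and $E=u_1$. Its waste
consists of the first lune, the vertices $u_i$ and $b$, and the insides of
two small triangles at the edge $u_ib$. This is at most
$\eta^2m+6\rho k+2\le\eta m/2000$. Now Lemma~\ref{lem:kite} contradicts our
assumption.
\end{proof}

Among all induced cycles $Z_0$ of length at most $4$ in the disc of
$\Delta$ with $\ins{Z_0}\ge\eta^8k$, we choose one that minimizes
$k_0=\ins{Z_0}$. Let $Y$ be the set of vertices inside $Z_0$. Our goal is
to find a split whose disc $T$ lies in the disc of $Z_0$.

\paragraph{Cores.}
For a connected set $U\subseteq Y$, let $S(U)$ be the component of $G-N[U]$
that contains $v_\infty$, and let $Z(U)$ be the induced cycle given by
\ref{p2}. By \ref{p1}, the set $S(U)$ contains all vertices outside $Z_0$,
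so $Z(U)$ lies in the disc of $Z_0$. A \emph{core} is a set $R\subseteq Y$
of at least two vertices that forms a block of the graph induced by the
inside of $Z(R)$. If $U$ is an edge or is 2-connected, then the block
inside $Z(U)$ that contains $U$ is a core with the same cycle. We call it
the \emph{closure} of $U$.

Let $R$ be a core and $Z=Z(R)$. Consider a component of the inside of $Z$
minus $R$. It has exactly one neighbor in $R$. Since $R$ is connected and
adjacent to every vertex of $Z$, its other neighbors are the two ends of an
edge of $Z$. Therefore, every edge $f$ of $Z$ forms a small triangle with a
vertex $c(f)\in R$, and the vertices inside $Z$ are those of $R$ and those
inside these triangles.

A vertex of $Z$ is \emph{good} if it has at least two neighbors in $R$. If
a vertex is not good, then $c(f)$ is the same for both of its edges on $Z$.
As $|R|\ge2$, some vertex of $Z$ is good.

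Let $x\in Y$ be a good vertex. Consider a path $x,u,q$ with $u\in S(R)$ and
$q\in Z\setminus\{x\}$. It cuts the outside of $Z$ into two discs. The one
that does not contain $v_\infty$ is a \emph{bay} at $x$, and the part of
$Z$ on its boundary is its \emph{arc}. The \emph{weight} of the bay is the
number of vertices that belong to it or lie inside the triangle of an edge
of its arc. The interior vertices of the arc lie in $Y$, because every
vertex of $Z_0$ has a path to $v_\infty$ through the outside of $Z_0$.

\begin{lemma}\label{lem:step}
Let $R$ be a core, and let $x\in Y$ be a good vertex all of whose bays have
weight at most $L$. Let $R'$ be the closure of $R\cup\{x\}$, and let
$Z'=Z(R')$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $|R'|\le\rho k+3$.
\item $Z'$ consists of a subpath of $Z$ with ends $q_1,q_2$ and a path of
neighbors of $x$ in $S(R)$ with ends $u_1,u_2$. The disc of $Z'$ is the
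union of the disc of $Z$, the bays of $x,u_1,q_1$ and of $x,u_2,q_2$, and
the triangles that $x$ forms with the edges of the second path. Moreover,
$|R'|\le|R|+2L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S(R')$ is a component of $S(R)\setminus N(x)$. So every vertex of
$Z'$ lies on $Z$ or is a neighbor of $x$ in $S(R)$. The second kind occurs,
since $S(R)$ is connected and adjacent to $x$. If the first kind does not
occur, then the edges from $x$ to $Z'$ cut the disc of $Z'$ into small
triangles. The block $R'$ lies in one of them, and (a) holds.

Otherwise, we claim that $Z'\cap Z$ is a subpath of $Z$. A path through
$S(R')$ between two of its vertices cuts the outside of $Z$ into two discs.
One of them avoids $x$, so it contains no neighbor of $x$ from $S(R)$. All
its vertices from $S(R)$ thus belong to $S(R')$, and its arc belongs to
$Z'$. This proves the claim and gives the stated decomposition. The inside
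of a triangle at an edge of $Z'$ is attached to the rest of the inside of
$Z'$ at a single vertex, so it does not meet $R'$. Hence all vertices of
$R'\setminus R$ are counted by the weights of the two bays.
\end{proof}

\begin{lemma}\label{lem:close}
Let $R$ be a core with $|R|\ge\eta^{17}k$.
\begin{enumerate}[label=(\alph*)]
\item If $Z(R)$ has a vertex in $Y$, then $G$ has a split with parameters
$(b,k,\rho k)$ such that $|R|-1\le b\le k_0$.
\item If $Z(R)$ has a good vertex $x\in Y$ all of whose bays have weight at
most $L$, then we can also achieve $b\le|R|+2L+2\rho k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct the split. Suppose that $x\in Y$ is a good vertex of
$Z=Z(R)$. Then Lemma~\ref{lem:step}(b) holds. Let $C=x$ and $B=u_2$, and
let $x'$ be the neighbor of $x$ on the arc of the bay of $x,u_2,q_2$. The
neighbors of $x$ in this bay form a path from $B$ to $x'$, in their order
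around $x$. Let $A$ be the last of them that is adjacent to $B$. The
triangle $ABC$ is small. We ignore its inside for the moment, so that it is
a face.

If $x'=q_2$, then $A=x'$, and we set $U=R\cup\{x\}$. The only neighbor of
$B$ in $U$ is $C$. So \ref{p3} gives an induced path that ends in $A$, and
we let $P$ be this path without $A$. If $x'\ne q_2$, we let $U$ consist of
$R$, $x$, and the neighbors of $x$ from $A$ to $x'$. The neighbors of $B$
in $U$ are $A$ and $C$, and we let $P$ be the path given by \ref{p3}. In
both cases we obtain a split in which $BCp_0$ is a face. No vertex of $U$
is adjacent to $S(R')$, so the disc $S$ contains $S(R')$, and $T$ lies in
the disc of $Z'$.

If $Z$ has no good vertex in $Y$, then it has a vertex that is not good. So
it has two consecutive vertices $A$ and $B$ such that $A$ is good and $B$
is not. Let $C$ be the neighbor of $B$ in $R$, let $P=Z-\{A,B\}$, and let
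$U=R$. This is a split in which the triangles $ABC$ and $BCp_0$ are small.

In all cases, $U\cup\{A\}$ is 2-connected, contains $A$ and $C$, and is
adjacent to every vertex of $P$. Consider a pocket of $P$ in $T$. If it had
an inner vertex from $U\cup\{A\}$, then all of this set except the apex of
the pocket would lie in its interior. This is impossible, since $A$ and $C$
lie on the boundary of $T$. So the base of the pocket has no interior
vertex, and the pocket is bounded by a small triangle. This proves (a).

For (b), we use the decomposition from Lemma~\ref{lem:step}(b). The
triangles at those edges of $Z'$ that lie on $P$ are pockets. Apart from
the two bays, only two triangles remain, one at $A$ and one at $B$. Hence
$b\le|R|+2L+2\rho k$.
\end{proof}

A split with parameters $(b,k,\rho k)$ and $\eta^{18}k\le b\le\eta n$
satisfies the conditions of Lemma~\ref{lem:split}, which contradicts our
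assumption. We will use this twice. The first use excludes large 4-cycles.

\begin{lemma}\label{lem:four}
Every 4-cycle $Q$ in the disc of $Z_0$ with at least two vertices in $Y$
has $\ins Q<\eta^7k_0$.
\end{lemma}
\begin{proof}
If $Q$ has a chord, then its disc is covered by at most two small
triangles. So let $Q$ be induced, and suppose that $\ins Q\ge\eta^7k_0$.
The minimality of $k_0$ gives $\ins Q<\eta^8k$, so $k_0\le\eta n$. By
Lemma~\ref{lem:block}, the inside of $Q$ has a block with at least
$\eta^{17}k$ vertices. Let $R$ be its closure. The cycle $Z(R)$ lies in the
disc of $Q$, so it differs from $Z_0$ and has a vertex in $Y$.
Lemma~\ref{lem:close}(a) now gives a contradiction.
\end{proof}

\paragraph{Growing a core.}
We next show that a core can be grown in small steps, because any obstacle
yields a kite.

\begin{lemma}\label{lem:grow}
Let $\eta^5k_0\le L\le\eta k_0$, and let $R$ be a core with $|R|\le\eta L$.
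If $Z=Z(R)$ has a good vertex in $Y$, then it has one all of whose bays
have weight at most $L$.
\end{lemma}
\begin{proof}
Suppose that every good vertex in $Y$ has a bay of weight more than $L$.
Among all these bays, choose an inclusion-minimal one, and let $x,u,q$ be
its path. Let $x=x_0,x_1,\dots,x_j=q$ be the ends and the good interior
vertices of its arc, in order. Each interior $x_i$ lies in $Y$ and thus has
a bay of weight more than $L$. If the middle vertex of its path were not
$u$, then this bay would be strictly contained in ours. So every $x_i$ is
adjacent to $u$.

All edges $f$ of the arc between $x_{i-1}$ and $x_i$ have the same vertex
$c(f)$, which we call $c_i$. The discs of the 4-cycles
$Q_i=ux_{i-1}c_ix_i$ cover the bay and the triangles along its arc. By
Lemma~\ref{lem:four}, $\ins{Q_i}<\eta^2L$. Let $i$ be the smallest index
with $\sum_{l\le i}(\ins{Q_l}+1)\ge L/2$. Then $2\le i<j$.

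Take a shortest path from $x_i$ to $c_1$ in $G[R\cup\{x_i\}]$. Since $u$
has no neighbor in $R$, prepending $D=u$ gives an induced path. It forms a
kite with $B=x_0$ and $E=x_1$, whose third disc is the disc of $Q_1$. The
vertices outside the half $S$ are $x_1,\dots,x_{i-1}$, the vertices inside
$Q_1,\dots,Q_i$, and some vertices of $R$. So the size of the kite is
between $L/2-1$ and $L$.

Consider a pocket of the path from $x_i$ to $c_1$. Its apex is adjacent to
$R$, so its boundary lies in the disc of $Z$. As it does not contain $u$,
the whole pocket lies in this disc. It meets $Z$ at most in $x_i$ and in
its apex. Hence its inner vertices belong to $R$ or lie inside the
triangles of the two edges of $Z$ at $x_i$. The waste is therefore at most
$|R|+1+2\rho k+\eta^2L\le2\eta L$, and Lemma~\ref{lem:kite} contradicts our
assumption.
\end{proof}

We can now reach the final contradiction. By Lemma~\ref{lem:block}, $G[Y]$
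has a block $Y_0$ with at least $\eta^2k_0$ vertices. It is a triangulated
disc. If a core $R$ is properly contained in $Y_0$, then some face of $Y_0$
has exactly two vertices in $R$. Its third vertex cannot lie inside $Z(R)$,
so it is a good vertex in $Y$.

We start with the closure $R$ of an edge $vv'$ of $Y_0$. To bound its size,
select for each vertex of $Z(R)$ one edge to $v$ or $v'$. Together with
$vv'$, these edges cut the disc of $Z(R)$ into small triangles and at most
two 4-cycles. The block $R$ lies in the at most two regions that contain
$vv'$. So $|R|\le2\eta^7k_0+2$ by Lemma~\ref{lem:four}.

As long as $|R|\le\eta^6k_0$, we choose $x$ by Lemma~\ref{lem:grow} with
$L=\eta^5k_0$ and replace $R$ by the closure of $R\cup\{x\}$. The core
grows and stays in $Y_0$. By Lemma~\ref{lem:step}, we stop with
$\eta^6k_0<|R|\le3\eta^5k_0$. We apply Lemma~\ref{lem:grow} once more, now
with $L=\eta^3k_0$. Then Lemma~\ref{lem:close}(b) gives a split with
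parameters $(b,k,\rho k)$ and $\eta^{18}k\le b\le3\eta^3k_0\le\eta n$. This
is the desired contradiction.

Hence $G$ has a drawing of side at most
$n-\rho k/30\le(1-\rho\tau/30)\,n$. Any planar graph becomes such a
triangulation by adding edges and one vertex of degree~3. With
$\varepsilon=\rho\tau/60$, we obtain our main result.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $n_0$ such that every planar graph
with $n\ge n_0$ vertices has a crossing-free straight-line drawing on the
$(1-\varepsilon)n\times(1-\varepsilon)n$ grid.
\end{theorem}

\section{Conclusions}

We have shown that the side length of Schnyder's grid is not asymptotically
optimal for planar graphs. Every large triangulation contains nested
triangles, a kite, or a split of linear size. Each of these configurations
saves a linear number of rows and of columns.

\paragraph{Open problems.}
Our constant $\varepsilon$ is tiny, and the best possible side length
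remains open between $n/3$ and $(1-\varepsilon)n$. We place the outer face
next to the configuration that we find. Does the theorem also hold for a
prescribed outer face? Finally, can a square grid beat the area $8n^2/9$?

\end{document}
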